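\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathbf}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\sR}{{}^{*}\!R}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Uch}{Uch}

\title[Unipotent characters of type $E_6$ in characteristic 3]{A short proof of Hetz's theorem on the unipotent characters of type $E_6$ in characteristic 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be $E_6(q)$ or ${}^2E_6(q)$, with $q$ a power of $3$. Hetz has determined the scalars which relate the two cuspidal character sheaves to almost characters of $G$, and has deduced a formula for the unipotent characters of $G$ at unipotent elements. We give a shorter proof. It uses neither Shoji's theorem on character sheaves nor the character tables of Hecke algebras. The scalars are obtained from the sum and the sum of squares of three non-negative integers.
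\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of $3$ and let $\mf G^F$ be one of the groups $E_6(q)$, ${}^2E_6(q)$. Lusztig's Fourier transform \cite{Luchars} expresses the $30$ unipotent characters of $\mf G^F$ in terms of $30$ almost characters. Of these, $25$ are linear combinations of Deligne--Lusztig characters, so Green functions give their values at unipotent elements. The other five were treated by Hetz \cite{HE6}. Three of them vanish at all unipotent elements. The last two are equal to explicit functions $\chi_1,\chi_2$ supported on the regular unipotent class, namely the characteristic functions of the two cuspidal character sheaves, normalised at a specified element $u_0$.

The proof in \cite{HE6} starts from Shoji's theorem \cite{Sh2} and the cleanness of cuspidal character sheaves, which give these equalities up to scalars. The vanishing statement comes from the classification of cuspidal character sheaves on Levi subgroups. A calculation with root elements shows that $u_0$ is conjugate to its inverse and thereby reduces the scalars to one sign. This sign is found with the help of the Springer correspondence and of the character tables of Hecke algebras in \textsf{CHEVIE}. The method was developed further in \cite{HE7}, \cite{HDiss}, \cite{HE8}, and Geck \cite{Gexc} has dealt with $E_6$ in the other characteristics. These works also start from Shoji's theorem.

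Our aim is to prove the result of \cite{HE6} more directly, in two steps. In Section~\ref{Supp} we use Lusztig induction to show that the two almost characters span the same plane as $\chi_1,\chi_2$; the vanishing statement is a by-product. In Section~\ref{Values} we count, for $u$ in each of the three regular unipotent classes of $\mf G^F$, the rational Borel subgroups which $u$ moves to the relative position given by a Coxeter element. The three numbers have sum $3q^6$ and their squares have sum $9q^{12}$. So two of them are zero, and the theorem follows. A reader who grants Shoji's theorem can replace most of the first step by the few lines of Remark~\ref{Shortcut}.

The idea of exploiting the non-negativity of this count is due to Hetz \cite{HE6}, building on a formula of Ree as used in \cite{GCH}. Singling out a rational class by its intersection with a Bruhat cell is taken from \cite{Gexc}, \cite{HDiss}, \cite{HE8}. Lemma~\ref{Trace} is an instance of an argument of Springer, see \cite[\S9.2]{GePf}; for equal parameters, the resulting values are also listed in \cite{GCox}. Determining a Lusztig induced character from its norm, as in Lemma~\ref{Induced}, is a familiar technique, see \cite{BMM}. What we add is the combination of these tools which makes character sheaves, the calculation with root elements and the Hecke algebra tables unnecessary.

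We rely on Lusztig's classification of irreducible characters, on general properties of Lusztig induction including the Mackey formula, on standard facts about unipotent classes, and on a few ordinary character values of Weyl groups. Each of these is stated where it is needed.

\subsection{Notation}\label{Not}

We mostly follow \cite{HE6}. Thus $\mf G$ is a simple algebraic group of type $E_6$ over $\overline{\mathbb F}_3$, and $F$ is the Frobenius map of an $\mathbb F_q$-structure on $\mf G$. As the characteristic is $3$, both $\mf G$ and its dual group $\mf G^*$ have trivial centre. Fix an $F$-stable maximal torus $\mf T$ in an $F$-stable Borel subgroup $\mf B$. The simple roots $\alpha_1,\dots,\alpha_6$ are numbered as in \cite{Bou}, so that $\alpha_1,\alpha_3,\alpha_4,\alpha_5,\alpha_6$ form a chain and $\alpha_2$ is joined to $\alpha_4$. The Weyl group $W$ has simple reflections $s_i$, length function $\ell$ and longest element $w_0$. Let $\sigma$ be the automorphism of $W$ induced by $F$, and $i\mapsto i^\dagger$ the corresponding permutation of the indices. Each $w\in W^\sigma$ has a representative $\dot w\in N_{\mf G}(\mf T)^F$.

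Parametrise the simple root subgroups by maps $t\mapsto u_i(t)$ with $F(u_i(t))=u_{i^\dagger}(t^q)$. The regular unipotent element of $\mf G^F$ chosen in \cite{HE6} is
\begin{equation}\label{u0}
u_0:=\begin{cases}
u_1(1)u_2(1)u_3(1)u_4(1)u_5(1)u_6(1)&\text{if }\sigma=\id_W,\\
u_1(1)u_6(1)u_3(1)u_5(1)u_2(1)u_4(1)&\text{if }\sigma\ne\id_W.
\end{cases}
\end{equation}

We identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$, fix a primitive third root of unity $\theta$, and write $\langle\;,\;\rangle$ for the usual hermitian product of class functions. A \emph{regular subgroup} $\mf L$ is an $F$-stable Levi subgroup of some parabolic subgroup of $\mf G$; we allow $\mf L=\mf G$. A class function on $\mf L^F$ is \emph{uniform} if it is a linear combination of Deligne--Lusztig characters $R_{\mf S}^{\mf L}(\vartheta)$, where $\mf S\subseteq\mf L$ is an $F$-stable maximal torus and $\vartheta\in\Irr(\mf S^F)$. For a class function $f$, let $f_\uni$ be the function which agrees with $f$ at unipotent elements and is zero elsewhere.

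\section{The unipotent almost characters}\label{Almost}

We recall what is needed from \cite[Chap.~4]{Luchars}; see also the tables in \cite[\S\S13.6, 13.9]{C}, whose names for characters we use. The set $\Uch(\mf G^F)$ of unipotent characters is in bijection with a set $\overline X=\overline X(W,\sigma)$ of size $30$. We write $\rho\mapsto\overline x_\rho$ for this bijection and $x\mapsto\rho_x$ for its inverse. The Fourier matrix $(\{x,x'\})_{x,x'\in\overline X}$ is real, symmetric and orthogonal. With Lusztig's signs $\Delta(x)=\pm1$, the almost characters
\[R_x:=\sum_{\rho\in\Uch(\mf G^F)}\{\overline x_\rho,x\}\Delta(\overline x_\rho)\rho\qquad(x\in\overline X)\]
are therefore orthonormal, and
\begin{equation}\label{Fourier}
\Delta(\overline x_\rho)\rho=\sum_{x\in\overline X}\{\overline x_\rho,x\}R_x\qquad\text{for }\rho\in\Uch(\mf G^F).
\end{equation}
Each of the $25$ characters $\phi\in\Irr(W)$ determines an element $x_\phi\in\overline X$, with
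\[R_{x_\phi}=R_{\tilde\phi}:=\frac1{|W|}\sum_{w\in W}\tilde\phi(w)R_w.\]
Here $R_w=R_{\mf T_w}^{\mf G}(1)$ for a torus $\mf T_w$ of type $w$. If $\sigma=\id_W$, then $\tilde\phi=\phi$. Otherwise $\tilde\phi(w)=\pm\phi(ww_0)$, with the sign given by the preferred extension of $\phi$. The $R_{\tilde\phi}$ span the same space as the $R_w$, and $R_{\tilde 1}=1_{\mf G^F}$.

There are three families with more than one member, of sizes $4,4,8$. The five remaining elements of $\overline X$ are the elements $y_1,y_2,y_3$ labelled $(g_2,\varepsilon)$, one in each of these families, and the elements $x_1,x_2$ labelled $(g_3,\theta)$, $(g_3,\theta^2)$ in the largest one. The Fourier matrix gives
\begin{equation}\label{ycoeff}
\langle R_{y_j},\rho_{y_k}\rangle=\pm\tfrac12\delta_{jk},\qquad
\langle R_{x_i},\rho_{y_j}\rangle=\langle R_{y_j},\rho_{x_i}\rangle=0,
\end{equation}
and
\begin{equation}\label{Rx}
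3R_{x_1}=2\rho_{x_1}-\rho_{x_2}+\Psi,\qquad 3R_{x_2}=2\rho_{x_2}-\rho_{x_1}+\Psi,
\end{equation}
where
\begin{equation}\label{Psi}
\Psi=\begin{cases}
[\phi_{80,7}]+[\phi_{20,10}]-[\phi_{10,9}]-[\phi_{90,8}]&\text{if }\sigma=\id_W,\\
{}^2E_6[1]+[\phi_{12,4}]-[\phi'_{6,6}]-[\phi''_{6,6}]&\text{if }\sigma\ne\id_W.
\end{cases}
\end{equation}
In this formula $[\phi]$ is the principal series character attached to $\phi\in\Irr(W^\sigma)$. The characters $\rho_{x_1}$, $\rho_{x_2}$ and ${}^2E_6[1]$ are cuspidal, and $\rho_{x_2}$ is the complex conjugate of $\rho_{x_1}$, see \cite{GSchur}. We put
\begin{equation}\label{Rpm}
R_+:=R_{x_1}+R_{x_2},\qquad R_-:=R_{x_1}-R_{x_2}=\rho_{x_1}-\overline{\rho_{x_1}}.
\end{equation}

\section{Class functions with unipotent support}\label{Supp}

For a regular subgroup $\mf L$, consider the class functions on $\mf L^F$ which are orthogonal to all uniform functions. Among them, let
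\begin{itemize}
\item $\cN(\mf L)$ be the space of those which are linear combinations of unipotent characters,
\item $\cV(\mf L)$ be the space of those which vanish outside the unipotent elements.
\end{itemize}
By Section~\ref{Almost}, the $R_{x_i}$ and the $R_{y_j}$ form a basis of $\cN(\mf G)$. If all simple factors of $\mf L$ have type $A$, then the unipotent characters of $\mf L^F$ are uniform \cite[15.8]{DM}, so $\cN(\mf L)=0$.

The character formula \cite[4.2]{DL} shows that the Green function $R_{\mf S}^{\mf L}(\vartheta)_\uni$ is the average of the $R_{\mf S}^{\mf L}(\vartheta')$ over $\vartheta'\in\Irr(\mf S^F)$. Hence
\begin{equation}\label{trunc}
f_\uni\text{ is uniform whenever }f\text{ is uniform.}
\end{equation}
Green functions of non-conjugate tori are orthogonal and non-zero \cite[6.9]{DL}. So, if $W_{\mf L}$ is the Weyl group of $\mf L$, then
\begin{equation}\label{dimV}
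\dim\cV(\mf L)=\#\{\text{unipotent classes of }\mf L^F\}-\#\{F\text{-conjugacy classes of }W_{\mf L}\}.
\end{equation}

The group $C_{\mf G}(u_0)$ is unipotent of dimension $6$, and its component group has order $3$ and is generated by the image of $u_0$; see \cite{Miz} and \cite[14.15, 14.18]{DM}. Thus $\mf G^F$ has three classes of regular unipotent elements, with representatives $u_0,u_0',u_0''$ say, and each has centraliser order $3q^6$. Define class functions $\chi_1,\chi_2$ by
\[\chi_i(u_0)=q^3,\qquad\chi_i(u_0')=q^3\theta^i,\qquad\chi_i(u_0'')=q^3\theta^{2i},\]
and $\chi_i=0$ on all other classes. These are the characteristic functions of the cuspidal character sheaves \cite[4.6]{Sh2} in the normalisation of \cite{HE6}, but we shall only use their values. They are orthonormal. Every Deligne--Lusztig character takes the value $1$ at regular unipotent elements \cite[9.16]{DL}, so $\chi_1,\chi_2\in\cV(\mf G)$.

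We need the following properties of Lusztig induction $R_{\mf L}^{\mf G}$ and its adjoint $\sR_{\mf L}^{\mf G}$. The first also holds with $\mf G$ replaced by a regular subgroup containing $\mf L$.
\begin{enumerate}
\item[(a)] Both maps preserve virtual characters, real-valued functions, uniform functions, functions with unipotent support, and linear combinations of unipotent characters; see \cite[Chaps.~11, 12]{DM}, \cite[\S3.3]{GM}. By adjunction, both therefore respect the spaces $\cN$ and $\cV$.
\item[(b)] Let $\rho\in\Irr(\mf G^F)$ lie in the Lusztig series of the semisimple element $s\in\mf G^*$. The group $C_{\mf G^*}(s)$ is connected, as $\mf G$ has trivial centre. If all its simple factors have type $A$, then $\rho$ is uniform \cite[13.23, 15.8]{DM}. If it is a Levi subgroup, then $\rho$ is in the image of $R_{\mf L}^{\mf G}$ for a regular subgroup $\mf L$ dual to it \cite[13.25]{DM}.
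\item[(c)] Since $q>2$, the Mackey formula holds \cite{BM}. For regular subgroups $\mf L,\mf M$ and class functions $\lambda,\lambda'$ on $\mf L^F,\mf M^F$, it states that
\[\langle R_{\mf L}^{\mf G}\lambda,R_{\mf M}^{\mf G}\lambda'\rangle=\sum_g\bigl\langle\sR_{\mf L\cap{}^g\mf M}^{\mf L}\lambda,\;\sR_{\mf L\cap{}^g\mf M}^{{}^g\mf M}({}^g\lambda')\bigr\rangle,\]
where $g$ runs over representatives of the double cosets $\mf L^Fg\mf M^F\subseteq\mf G^F$ for which $\mf L\cap{}^g\mf M$ contains a maximal torus of $\mf G$.
\end{enumerate}
(The proof of (c) in \cite{BM} uses Lusztig's list of cuspidal local systems on unipotent classes. Its computer calculations do not enter for $E_6$ in characteristic $3$; see the proof of Lemma~E6 there.)

\begin{Lm}\label{Levi}
If $\mf L$ is a regular subgroup of type $D_4$ or $D_5$, then $\cV(\mf G)$ is orthogonal to the image of $R_{\mf L}^{\mf G}$.
\end{Lm}

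\begin{proof}
By (a), it suffices to show that $\cV(\mf L)=0$. The centre of $\mf L$ is connected \cite[13.14]{DM} and $3$ is a good prime for $\mf L$. So the unipotent classes and component groups are those of the adjoint group given in \cite[\S13.1]{C}. In type $D_4$ there are $12$ classes, and the only non-trivial component group has order $2$ and belongs to the Jordan type $3^21^2$. A graph automorphism of order $2$ moves four of the other classes, and one of order $3$ moves six. In type $D_5$ there are $16$ classes, all $F$-stable; two have a component group of order $2$ and the rest have a trivial one. For the forms $D_4$, ${}^2D_4$, ${}^3D_4$, $D_5$, ${}^2D_5$, the group $\mf L^F$ thus has $13$, $9$, $7$, $18$, $18$ unipotent classes. These are also the numbers of $F$-conjugacy classes of $W_{\mf L}$, so \eqref{dimV} applies.
\end{proof}

\begin{Lm}\label{Induced}
Each $R_{y_j}$ is a linear combination of class functions which are Lusztig induced from regular subgroups of type $D_4$.
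\end{Lm}

\begin{proof}
For $\mf L$ of type $D_4$ we have $N_{\mf G}(\mf L)/\mf L\cong\mathfrak S_3$. Up to $\mf G^F$-conjugacy, there are therefore three regular subgroups of this type, and $n_{\mf L}:=|N_{\mf G}(\mf L)^F/\mf L^F|$ takes the values $6,2,3$ on them. In each case $\cN(\mf L)$ is spanned by a signed sum $\lambda_{\mf L}$ of the four unipotent characters in the only non-trivial family of $\mf L^F$ \cite[Chap.~4]{Luchars}. These four characters are rational-valued \cite[4.5.6]{GM} and invariant under automorphisms \cite[Theorem~2.5]{Ma}, so in particular under $N_{\mf G}(\mf L)^F$.

Let $\mu_{\mf L}:=R_{\mf L}^{\mf G}(\lambda_{\mf L})\in\cN(\mf G)$. Proper Levi subgroups of $\mf L$ only have factors of type $A$, so all proper Lusztig restrictions of $\lambda_{\mf L}$ vanish. By (c), the three $\mu_{\mf L}$ are mutually orthogonal and $\langle\mu_{\mf L},\mu_{\mf L}\rangle=4n_{\mf L}$.

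Being a real-valued virtual character, $\mu_{\mf L}$ is orthogonal to $R_-$, see \eqref{Rpm}. Its multiplicities at the $\rho_{y_j}$ and at $\rho_{x_1}$ are integers, so \eqref{ycoeff} and \eqref{Rx} show that
\[\mu_{\mf L}=2(a_1R_{y_1}+a_2R_{y_2}+a_3R_{y_3})+3bR_+\qquad\text{with }a_1,a_2,a_3,b\in\mathbb Z.\]
Hence $4(a_1^2+a_2^2+a_3^2)+18b^2=4n_{\mf L}\leqslant24$. So $b$ is even and $|b|\leqslant1$, that is, $b=0$. The three $\mu_{\mf L}$ thus form a basis of the span of $R_{y_1},R_{y_2},R_{y_3}$.
\end{proof}

\begin{Prop}\label{Plane}
\leavevmode
\begin{enumerate}
\item[(i)] We have $\cV(\mf G)=\mathbb C\chi_1+\mathbb C\chi_2=\mathbb CR_{x_1}+\mathbb CR_{x_2}$.
\item[(ii)] The functions $R_{y_1},R_{y_2},R_{y_3}$ vanish at all unipotent elements.
\end{enumerate}
\end{Prop}

\begin{proof}
A proper closed subsystem of a root system of type $E_6$ either has only components of type $A$, or is a parabolic subsystem of type $D_4$ or $D_5$. This applies to the root system of $C_{\mf G^*}(s)$ for every semisimple $s\ne1$. By (b) and Lemma~\ref{Levi}, $\cV(\mf G)$ is therefore orthogonal to all non-unipotent irreducible characters, so $\cV(\mf G)\subseteq\cN(\mf G)$. By Lemmas~\ref{Levi} and~\ref{Induced}, it is also orthogonal to the $R_{y_j}$. Thus
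\[\mathbb C\chi_1+\mathbb C\chi_2\subseteq\cV(\mf G)\subseteq\mathbb CR_{x_1}+\mathbb CR_{x_2},\]
and (i) follows by comparing dimensions.

Let $h:=(R_{y_j})_\uni$. For uniform $f$ we have $\langle h,f\rangle=\langle R_{y_j},f_\uni\rangle=0$ by \eqref{trunc}. So $h\in\cV(\mf G)$, and (i) gives $\langle h,h\rangle=\langle h,R_{y_j}\rangle=0$.
\end{proof}

\begin{Rem}\label{Shortcut}
Shoji's theorem \cite[4.1]{Sh2} says that $R_{x_1},R_{x_2}$ are multiples of $\chi_1,\chi_2$ in some order. If one grants it, as is done in \cite{HE6}, then (i) only requires $\dim\cV(\mf G)\leqslant2$. This follows from \eqref{dimV}, since $W$ has $25$ $F$-conjugacy classes and, by the list of component groups in \cite{Miz}, $\mf G^F$ has at most $27$ unipotent classes. On this route (a)--(c) and the two lemmas are not needed.
\end{Rem}

\section{Character values}\label{Values}

The group $W^\sigma$ is a Coxeter group with Coxeter number $12$. If $\sigma=\id_W$, it has type $E_6$ and generators $S_\sigma=\{s_1,\dots,s_6\}$. Otherwise it has type $F_4$ and generators $S_\sigma=\{s_2,s_4,s_3s_5,s_1s_6\}$. In these two cases, we consider the Coxeter element
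\[c:=s_6s_2s_5s_4s_3s_1,\qquad\text{respectively}\qquad c:=(s_6s_1)(s_5s_3)s_2s_4\]
of $W^\sigma$, and the class function
\[m(g):=\#\{x\mf B^F\in\mf G^F/\mf B^F\mid x^{-1}gx\in\mf B\dot c\mf B\}\qquad(g\in\mf G^F).\]
The element $\dot w_0^{-1}u_i(1)\dot w_0$ is a non-trivial element of the root subgroup for $-\alpha_j$, where $s_j=w_0s_iw_0$, so it lies in $\mf Bs_j\mf B$. Multiplying in the order of \eqref{u0}, we get $\dot w_0^{-1}u_0\dot w_0\in\mf B\dot c\mf B$. Therefore
\begin{equation}\label{pos}
m(u_0)>0.
\end{equation}

The Hecke algebra $\End_{\mf G^F}(\mathbb C[\mf G^F/\mf B^F])$ has a basis $(T_w)_{w\in W^\sigma}$, where $T_w$ maps $x\mf B^F$ to the sum of all $y\mf B^F$ with $y^{-1}x\in\mf B\dot w\mf B$. Its parameters are $q^{\ell(s)}$ for $s\in S_\sigma$, and its simple modules $V_\phi$, $\phi\in\Irr(W^\sigma)$, are the multiplicity spaces of the characters $[\phi]$; see \cite[\S8.4]{GePf}. As $m(g)$ is the trace of $gT_c$ on $\mathbb C[\mf G^F/\mf B^F]$, we have
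\begin{equation}\label{Ree}
m=\sum_{\phi\in\Irr(W^\sigma)}\Tr(T_c,V_\phi)\,[\phi].
\end{equation}

\begin{Lm}\label{Trace}
If $\phi\in\Irr(W^\sigma)$ vanishes on $S_\sigma$, then $\Tr(T_c,V_\phi)=q^3\phi(c)$.
\end{Lm}

\begin{proof}
We work in the generic algebra over $\mathbb C(v)$ with parameters $v^{2\ell(s)}$. Consider its irreducible representation, of degree $n=\phi(1)$, whose character specialises to $\phi$ at $v=1$ and to the character of $V_\phi$ at $v=\sqrt q$ \cite[8.1.7, 9.3.5]{GePf}. For $s\in S_\sigma$, the eigenvalues $v^{2\ell(s)}$ and $-1$ of $T_s$ have equal multiplicities, because $\phi(s)=0$. As $\ell(c)=6$, the determinant of $v^{-6}T_c$ is $\pm1$.

The products of the $T_s$, $s\in S_\sigma$, in the various orders are conjugate to each other, and for a suitable order the corresponding Coxeter element $c'$ satisfies $c'^{\,6}=w_0$ \cite[Chap.~V, \S6, nos.~1, 2]{Bou}. Since $\ell(w_0)=36=6\ell(c')$, we have $T_{c'}^6=T_{w_0}$. Now $T_{w_0}^2$ is central, so $(v^{-6}T_c)^{12}$ acts as a scalar of determinant $1$. Thus $v^{-6}T_c$ acts with finite order, and its trace does not depend on $v$. It remains to compare $v=1$ with $v=\sqrt q$.
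\end{proof}

The seven Weyl group characters in \eqref{Psi} are invariant under tensoring with the sign character, so Lemma~\ref{Trace} applies to them. Their values at $c$ are as follows; see \cite{Frame} and \cite[p.~413]{C}.
\[\begin{array}{|c|cccc|ccc|}
\hline
\phi&\phi_{80,7}&\phi_{20,10}&\phi_{10,9}&\phi_{90,8}&\phi_{12,4}&\phi'_{6,6}&\phi''_{6,6}\\
\hline
\phi(c)&0&1&-1&-1&1&-1&-1\\
\hline
\end{array}\]
Cuspidal characters do not occur in \eqref{Ree}, and $1_{\mf G^F}$ occurs with coefficient $q^{\ell(c)}$. For both groups, \eqref{Rx} therefore gives
\begin{equation}\label{coeffs}
\langle m,1_{\mf G^F}\rangle=q^6,\qquad\langle m,R_{x_1}\rangle=\langle m,R_{x_2}\rangle=\tfrac13\langle m,\Psi\rangle=q^3.
\end{equation}
We are now ready for the main result. Note that interchanging the names $u_0'$ and $u_0''$ interchanges $\chi_1$ and $\chi_2$.

\begin{Thm}[Hetz \cite{HE6}]\label{Main}
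Let $\mf G^F$ be $E_6(q)$ or ${}^2E_6(q)$, where $q$ is any power of $3$, and let $u_0$ be as in \eqref{u0}. With $u_0',u_0''$ suitably named, we have
\[R_{x_1}=\chi_1\qquad\text{and}\qquad R_{x_2}=\chi_2.\]
For every $\rho\in\Uch(\mf G^F)$ and every unipotent element $u\in\mf G^F$, we have
\[\Delta(\overline x_\rho)\rho(u)=\sum_{\phi\in\Irr(W)}\{\overline x_\rho,x_\phi\}R_{\tilde\phi}(u)+\sum_{i=1}^2\{\overline x_\rho,x_i\}\chi_i(u).\]
\end{Thm}

\begin{proof}
By \eqref{Ree}, $m=\sum_{x\in\overline X}\langle m,R_x\rangle R_x$. We evaluate this at a regular unipotent element $u$. As $R_w(u)=1$ for all $w$, we have $R_{\tilde\phi}(u)=0$ for $\phi\ne1$. Also $R_{y_j}(u)=0$, by Proposition~\ref{Plane}(ii). So \eqref{coeffs} yields
\begin{equation}\label{mreg}
m(u)=q^6+q^3R_+(u).
\end{equation}
In particular, $R_+(u)$ is real. By Proposition~\ref{Plane}(i), $R_+$ is supported on the classes of $u_0,u_0',u_0''$, and its three values there have sum $0$. Their squares have sum $3q^6\langle R_+,R_+\rangle=6q^6$. Writing $m_0,m_1,m_2$ for the values of $m$ at $u_0,u_0',u_0''$, we obtain
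\[m_0+m_1+m_2=3q^6,\qquad m_0^2+m_1^2+m_2^2=3q^{12}+6q^{12}=(3q^6)^2.\]
Hence $m_0m_1+m_0m_2+m_1m_2=0$. The $m_j$ are non-negative and $m_0>0$ by \eqref{pos}, so $(m_0,m_1,m_2)=(3q^6,0,0)$. By \eqref{mreg}, the three values of $R_+$ are $2q^3,-q^3,-q^3$. In other words,
\[R_+=\chi_1+\chi_2.\]
The functions $R_-$ and $\chi_1-\chi_2$ lie in the plane $\cV(\mf G)$, are orthogonal to $R_+$ and have the same norm. So they differ by a factor of absolute value $1$. Both take purely imaginary values, see \eqref{Rpm}, so this factor is $\pm1$. We name $u_0',u_0''$ so that it is $+1$. Then $R_{x_i}=\chi_i$ for $i=1,2$. The formula for $\rho(u)$ follows from \eqref{Fourier} and Proposition~\ref{Plane}(ii).
\end{proof}

\begin{Rem}
In \cite{HE6}, the numbering is fixed by requiring that $R_{x_i}=\xi_{x_i}\chi_i$ for some scalars $\xi_{x_i}$. As $\chi_1,\chi_2$ are linearly independent, this is the numbering of Theorem~\ref{Main}, and the theorem says that $\xi_{x_1}=\xi_{x_2}=1$. The sign $\Delta(\overline x_\rho)$ from \eqref{Fourier} also appears in the derivation in \cite{HE6}. It is not displayed in the final formula of the arXiv version, and we have kept it.
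\end{Rem}

\end{document}
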